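\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cl}{\mathcal{C}}

\begin{document}

\title[Critical Hawkes Processes]{Existence and Classification of Stationary Critical Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hawkes process is critical when each event triggers one further event on average. We determine when such a process can be stationary. Without immigration, we give a necessary and sufficient condition for a stationary version of finite positive intensity, for every kernel and every fertility law, and we find all such versions. This disproves a conjecture of Kirchner. With immigration, we give a necessary and sufficient condition for every nonincreasing kernel and prove uniqueness. For power laws, the results classify all stationary versions, with no assumption on their moments.
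\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

In the point process of Hawkes \cite{Hawkes}, each event raises the rate of later events. Its stability theory, from Hawkes and Oakes \cite{HO} to Br\'emaud and Massouli\'e \cite{BM96}, rests mostly on the assumption that an event has fewer than one direct descendant on average. The boundary case matters in applications. Hardiman et al.\ \cite{HBB}, for instance, estimate a branching ratio close to one and a power law kernel from price changes. In this paper we decide which critical processes can be stationary.

Our method comes from Zhu's central limit theorem for nonlinear Hawkes processes \cite{Zhu}. Zhu couples a process with a given past to the process with empty past and expands the difference in generations. This controls the forecast $\E[N(n,n+1]\,|\,\F_0]$, from which he builds a martingale. His contraction assumption makes the generations summable, and at criticality they are not. We therefore run the argument in the other direction. A stationary process makes its forecasts converge as backward martingales, and the expansion in generations turns that convergence into a restriction on the kernel.

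\subsection{Critical Hawkes Processes}

Let $h$ be a probability density on $(0,\infty)$ and let $\nu\geq0$ be the immigration rate. Let $\kappa\geq0$ be a random variable with law $Q$ and $\E[\kappa]=1$. Consider a simple, locally finite point process $N=\sum_i\delta_{\tau_i}$ on $\R$ with marks $\kappa_i$, called fertilities. Put $M=\sum_i\kappa_i\delta_{\tau_i}$, and let $\F_t$ be generated by the marked points in $(-\infty,t]$. We call the marked process a \emph{solution} if
\begin{equation}\label{dynamics}
\lambda_t=\nu+\int_{(-\infty,t)}h(t-s)M(ds)
\end{equation}
is a.s.\ locally integrable and the $\F_t$-compensator of the process is $\lambda_t\,dt\,Q(d\kappa)$. The \emph{intensity} of a stationary solution is $\E[N(0,1]]\in[0,\infty]$. The classical Hawkes process has $\kappa=1$. Power laws for $h$ and $Q$ give the temporal ETAS model of earthquakes \cite{Ogata}.

We write
\[
H(t)=\int_t^\infty h(s)ds,\qquad m(t)=\int_0^tH(s)ds,\qquad U=\sum_{k\geq0}h^{*k},\qquad u(t)=U(t,t+1],
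\]
where $h^{*0}=\delta_0$, and
\[
\Psi(x)=\E[e^{-\kappa x}-1+\kappa x],\qquad \phi(x)=\Psi(x)/x .
\]
Both $\Psi$ and $\phi$ are strictly increasing.

\subsection{Earlier Results on Stationarity}

Taking expectations in \eqref{dynamics} shows that a finite intensity forces $\nu=0$. For $\kappa=1$, Br\'emaud and Massouli\'e \cite{BM01} constructed such processes ``without ancestors'' when $t^{1+\theta}h(t)$ is bounded and has a positive limit for some $\theta\in(0,1/2)$. They excluded kernels with a finite mean, and they studied ergodic decomposition and convergence to equilibrium.

Kirchner \cite{Kirchner} obtained a necessary condition: the random walk with step $X-X'$, where $X,X'$ are independent with density $h$, must be transient. He conjectured that this is also sufficient. His note also treats uniqueness for $\kappa=1$.

For $\nu>0$, Sornette \cite{Sornette} recently showed that heavy-tailed fertilities can produce a locally finite stationary process of infinite intensity. That phenomenon is his, and we claim no priority for the existence statement in Corollary \ref{cor}(b). The classical analogue is the criterion of Foster and Williamson \cite{FW} for Galton--Watson processes with immigration.

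There are further analogues in other models. For critical branching in space, Kallenberg \cite{Kallenberg} gave a persistence criterion, and Bramson, Cox and Greven \cite{BCG1,BCG2} classified invariant laws without moment assumptions. Giraitis et al.\ \cite{GSS} characterized the integrated ARCH equations that have a covariance stationary solution. To our knowledge, no necessary and sufficient condition on a general pair $(h,Q)$ was known for \eqref{dynamics}.

\subsection{Main Results}

The first theorem needs no further hypothesis on $h$ or $Q$.

\begin{theorem}\label{thm1}
Let $\nu=0$. A stationary solution of finite positive intensity exists if and only if
\begin{equation}\label{K}
\int_0^\infty\Psi(u(t))\,dt<\infty .
\end{equation}
In that case there is exactly one ergodic stationary solution $\Prob_\mu$ of each intensity $\mu\in[0,\infty)$, and it is mixing. Every stationary solution of finite intensity is a mixture of the $\Prob_\mu$.
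\end{theorem}

If $\E[\kappa^2]<\infty$, then \eqref{K} says that $u\in L^2$. The next two theorems allow infinite intensity and use the following assumption.

\begin{assumption}\label{A}
The kernel $h$ is nonincreasing.
\end{assumption}

\begin{theorem}\label{thm2}
Let Assumption \ref{A} hold and let $\nu>0$. A stationary solution exists if and only if
\begin{equation}\label{C}
\int_1^\infty\phi^{-1}\Big(\frac{m(t)}{t}\Big)dt<\infty
\qquad\text{and}\qquad
\int_1^\infty\Psi^{-1}(h(t))\,dt<\infty .
\end{equation}
It is then unique in law.
\end{theorem}

\begin{theorem}\label{thm3}
Let Assumption \ref{A} hold, let $\nu=0$, and suppose that
\begin{equation}\label{R}
\liminf_{x\downarrow0}\frac{x\Psi'(x)}{\Psi(x)}>1 .
\end{equation}
If \eqref{K} holds, every stationary solution is a mixture of the $\Prob_\mu$. If \eqref{K} fails, the only stationary solution is the empty process.
\end{theorem}

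In the corollary below, $\gamma=2$ covers fertilities of finite variance, and $\gamma<2$ covers $\Prob(\kappa>x)\asymp x^{-\gamma}$.

\begin{corollary}\label{cor}
Let Assumption \ref{A} hold. Suppose that $h(t)\asymp t^{-1-\theta}$ as $t\to\infty$ and $\Psi(x)\asymp x^\gamma$ as $x\downarrow0$, where $\theta>0$ and $1<\gamma\leq2$.
\begin{itemize}
\item[(a)] If $\theta<1-1/\gamma$, the stationary solutions for $\nu=0$ are the mixtures of the $\Prob_\mu$. There is none for $\nu>0$.
\item[(b)] If $\gamma<2$ and $\theta>\gamma-1$, there is exactly one stationary solution for each $\nu\geq0$. It is empty for $\nu=0$.
\item[(c)] In all other cases there is no nonempty stationary solution for any $\nu\geq0$.
\end{itemize}
\end{corollary}

\begin{remark}
Take $\kappa=1$ and $h(t)=\theta(1+t)^{-1-\theta}$ with $1/2\leq\theta<1$. The density of $X-X'$ is at least $c|x|^{-1-\theta}$ for large $|x|$, so $1-|\hat h(\xi)|^2\geq c'|\xi|^\theta$ near zero. The symmetrized walk is transient by the Chung--Fuchs criterion. By (c) there is no nonempty stationary solution, so Kirchner's conjecture is false, even if infinite intensity is allowed.
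\end{remark}

\begin{remark}
Neither condition in \eqref{C} implies the other. For exponential $h$ and $\kappa=1$, only the second holds. For $h(t)\asymp t^{-\gamma}(\log t)^{-1}$ and $\Psi(x)\asymp x^\gamma$ with $1<\gamma<2$, only the first holds. We do not classify solutions of infinite intensity outside the hypotheses of Theorems \ref{thm2} and \ref{thm3}.
\end{remark}

\section{Proofs}

We first set up the coupling and prove Theorem \ref{thm1}. We then reduce Theorem \ref{thm2} to the integrability of a hitting probability, which is settled in Lemmas \ref{mono} and \ref{test}. Theorem \ref{thm3} and Corollary \ref{cor} come last. We use two classical results.

\begin{theorem}[Jacod \cite{Jacod}]\label{Jacod}
Consider a nonexplosive marked point process on $(s,\infty)$, with the filtration generated by its points and an initial $\sigma$-field. Its law is determined by the law on the initial $\sigma$-field and by its compensator, given as a functional of the history.
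\end{theorem}

\begin{theorem}[Choquet and Deny; see {\cite[XI.9]{Feller}}]\label{CD}
If $h$ is a probability density and $\ell\in L^\infty(\R)$ satisfies $\ell=h*\ell$, then $\ell$ is a.e.\ constant.
\end{theorem}

We also need some elementary facts. The measure $U$ is locally finite, and $H*U=1$ on $[0,\infty)$. An interval of length $l$ has $U$-measure at most $U[0,l]\leq1/H(l)$. Renewal equations and inequalities for bounded functions on a half-line may be solved by iteration, since $h^{*k}[0,t]\to0$.

The derivative $\Psi'(x)=\E[\kappa(1-e^{-\kappa x})]$ is concave and increases from $0$ to $1$. So does $\phi(x)=\int_0^1\Psi'(sx)ds$. Hence $c\Psi(x)\leq\Psi(cx)\leq c^2\Psi(x)$ for $c\geq1$. The function
\[
F(x)=x-\Psi(x)=1-\E[e^{-\kappa x}]
\]
is increasing, concave and $1$-Lipschitz.

A \emph{cluster} $\Cl_t$ consists of a root at $t$ and all its descendants. Marks are independent with law $Q$, and the children of a point $(\tau,\kappa)$ form a Poisson process of intensity $\kappa h(\cdot-\tau)$. The mean measure of $\Cl_0$ is $U$.

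Here is the coupling of \cite{BM96,Zhu} in our setting. Given a solution and a time $s$, put
\[
G_s(t)=\int_{(-\infty,s]}h(t-x)M(dx),\qquad t>s .
\]
Take an independent unit Poisson measure on $(s,\infty)\times\R_+$ with marks of law $Q$. Start from $\lambda^{-1}=0$ and $\lambda^0=\nu+G_s$. Let $D_k$ be the set of points between the graphs of $\lambda^{k-1}$ and $\lambda^k$, and set
\[
\lambda^{k+1}_t=\lambda^k_t+\sum_{(\tau,\kappa)\in D_k,\ \tau<t}\kappa h(t-\tau).
\]
Given the earlier generations, $D_{k+1}$ is Poisson with intensity $\lambda^{k+1}-\lambda^k$. The union of the $D_k$ obeys \eqref{dynamics} after $s$. It is locally finite, because its conditional mean on $(s,t]$ is at most $U[0,t-s]\int_s^t(\nu+G_s)$. Theorem \ref{Jacod} now gives the following description.

\medskip
\noindent$(*)$ \emph{Given $\F_s$, the points after $s$ form independent clusters whose roots are Poisson with intensity $\nu+G_s$.}
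\medskip

The roots of intensity $\nu$ produce the process with empty past. The others carry the whole influence of the past.

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $Kg(t)=\int h(x)g(t+x)dx$ and $\U=\sum_{k\geq0}K^k$. Let $f(t,\kappa)\geq0$ be bounded, with compact support in $t$, and write $N(f)=\sum_if(\tau_i,\kappa_i)$. Define
\[
w_f(t)=1-\E[e^{-\Cl_t(f)}],\qquad v_f=Kw_f .
\]
Conditioning on the mark of the root gives $w_f(t)=1-\E[e^{-f(t,\kappa)-\kappa v_f(t)}]$. Thus $w_f=Kw_f+g_f$, where
\[
g_f(t)=\E\big[(1-e^{-f(t,\kappa)})e^{-\kappa v_f(t)}\big]-\Psi(v_f(t)).
\]
These functions are bounded and vanish for large $t$, so $w_f=\U g_f$. Since $H*U=1$,
\begin{equation}\label{flux0}
\int_s^\infty H(t-s)w_f(t)dt=\int_s^\infty g_f(t)dt .
\end{equation}
The left side is nonnegative and $g_f^+$ is integrable, so $g_f\in L^1$. Put $I(f)=\int g_f\geq0$. The functional $I$ is invariant under time shifts.

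\emph{Necessity.} Let $N$ be a stationary solution of intensity $\mu\in(0,\infty)$. For $s\leq0$ consider the forecast $X_s=\E[N(0,1]\,|\,\F_s]$. By $(*)$,
\[
X_s=\sum_{\tau_i\leq s}\kappa_i\int_s^\infty h(t-\tau_i)\,\U1_{(0,1]}(t)\,dt .
\]
For $t\leq0$ we have $K\U1_{(0,1]}(t)=\U1_{(0,1]}(t)=u(-t)$. Therefore
\[
dX_s=u(-s)\big(M(ds)-\lambda_sds\big).
\]
Apply the change of variables formula to $e^{-X_s}$ and compensate the jumps. For every $a<0$,
\begin{equation}\label{energy}
\int_a^0\E[e^{-X_s}\lambda_s]\,\Psi(u(-s))\,ds=\E[e^{-X_0}]-\E[e^{-X_a}]\leq1 .
\end{equation}
Choose $c>0$ with $\Prob(\lambda_0>c)\geq2c$. Markov's inequality gives $\Prob(X_s>\mu/c)\leq c$. By stationarity, $\E[e^{-X_s}\lambda_s]\geq c^2e^{-\mu/c}$ for all $s\leq 0$. Hence \eqref{energy} implies \eqref{K}.

\emph{Sufficiency.} Assume \eqref{K} and fix $\mu\geq0$. Let $N^n$ be the union of independent clusters whose roots are Poisson with intensity $\mu H(t+n)$ on $t>-n$. On this half-line its stochastic intensity is
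\[
\lambda^n_t=\mu H(t+n)+\int_{(-n,t)}h(t-s)M^n(ds),
\]
and its mean measure is $\mu\,dt\,Q(d\kappa)$. The sequence is therefore tight as random measures on $\R\times[0,\infty]$. By \eqref{flux0} it converges in law to a stationary point process $N$ with
\begin{equation}\label{laplace}
\E[e^{-N(f)}]=e^{-\mu I(f)}
\end{equation}
for continuous $f$. By Fatou's lemma, the mean measure of $N$ is at most $\mu\,dt\,Q(d\kappa)$.

Let $f$ depend on time only. For $\epsilon\leq1$ we have $v_{\epsilon f}\leq\epsilon\,\U f$, so
\[
\epsilon^{-1}\Psi(v_{\epsilon f})\leq\U f\cdot\phi(\epsilon\,\U f)\leq\Psi(\U f).
\]
The last function is integrable, by \eqref{K}, convexity and $\Psi(cx)\leq c^2\Psi(x)$. Dominated convergence gives $I(\epsilon f)/\epsilon\to\int f$. So the mean measure of $N$ equals $\mu\,dt\,Q(d\kappa)$.

Realize the convergence almost surely. Scheff\'e's lemma gives $N^n(f)\to N(f)$ in $L^1$ for continuous $f$ of compact support. The bound on the mean measures extends this to all $f\in L^1(dt\otimes Q)$. In particular \eqref{laplace} holds without continuity, and $\E|\lambda^n_t-\lambda_t|\to0$ for every $t$, with $\lambda$ given by \eqref{dynamics}. By dominated convergence, $\E\int_a^b|\lambda^n_t-\lambda_t|dt\to0$. We may thus pass to the limit in
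\[
\E\big[e^{-N^n(f)}N^n((a,b]\times B)\big]=Q(B)\,\E\Big[e^{-N^n(f)}\int_a^b\lambda^n_tdt\Big],
\]
where $f$ is supported at times up to $a$. The variables $e^{-N(f)}$ form a multiplicative class generating $\F_a$, so $N$ has the required compensator.

It remains to see that $N$ is simple. The expected number of points of $N^n$ in $(a,b]$ that follow another point by less than $\delta$ is
\[
\E\int_a^b\lambda^n_t1_{\{N^n(t-\delta,t)>0\}}dt .
\]
The indicator has mean at most $\mu\delta$, and the $\lambda^n$ are uniformly integrable on $(a,b]\times\Omega$. So this tends to zero with $\delta$, uniformly in $n$, and $N$ is simple. Call its law $\Prob_\mu$.

\emph{Classification.} Let $N$ be any stationary solution of finite intensity, and let $A\in\F_{-\infty}=\bigcap_s\F_s$. There is $\ell_A\in L^\infty$ with $\E[N(g);A]=\int g\,\ell_A$ for $g\in L^1(\R)$. By \eqref{dynamics},
\[
\E[N(g);A]=\E[M(Kg);A]=\E[N(Kg);A].
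\]
Thus $\ell_A=h*\ell_A$, and $\ell_A$ is constant by Theorem \ref{CD}. It follows that
\[
\E[N(g)\,|\,\F_{-\infty}]=\rho\int g,\qquad\text{where }\rho=\E[N(0,1]\,|\,\F_{-\infty}].
\]
For $s$ to the left of the support of $f$, two applications of $(*)$ give
\[
-\log\E[e^{-N(f)}\,|\,\F_s]=\int_s^\infty G_s\,\U g_f=\E[N(g_f1_{(s,\infty)})\,|\,\F_s].
\]
Let $s\to-\infty$. Since $g_f\in L^1$, backward martingale convergence yields
\[
\E[e^{-N(f)}\,|\,\F_{-\infty}]=e^{-\rho I(f)} .
\]
So the conditional law of $N$ given $\F_{-\infty}$ is $\Prob_\rho$.

If $N$ has law $\Prob_\mu$, then $\E[\rho]=\mu$ and $\E[e^{-\rho I(f)}]=e^{-\mu I(f)}$. Choosing $f$ with $I(f)>0$, strict convexity forces $\rho=\mu$. Hence $\F_{-\infty}$ is trivial under $\Prob_\mu$, which implies mixing. A nontrivial mixture of the $\Prob_\mu$ is not ergodic, and this gives uniqueness.
\end{proof}

From now on Assumption \ref{A} is in force. Define
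\[
q(t)=\Prob(\Cl_0(t-1,t]>0),\qquad v=h*q .
\]
Then $q=0$ on $(-\infty,0)$, $q=1$ on $[0,1)$, and
\begin{equation}\label{q}
q=F(v)\quad\text{on }[1,\infty).
\end{equation}
The function $v\leq1$ is uniformly continuous. It is positive on $(0,\infty)$, because $h>0$ near zero. For $s\geq T\geq1$ put
\[
b_T(s)=\int_0^Tq(x)h(s-x)dx,\qquad
J(T)=\int_T^\infty b_T(s)ds=\int_0^Tq(x)H(T-x)dx .
\]
Since $J(T)=\int_0^T(q-v)$, the function $J$ decreases to a limit $J_\infty\geq0$, and
\begin{equation}\label{flux}
J(T)=J_\infty+\int_T^\infty\Psi(v(t))dt .
\end{equation}
In particular $v$ and $q$ tend to zero. If $q\in L^1$, then $J_\infty=0$ by dominated convergence. Finally, $(*)$ gives, for any solution and $t\geq1$,
\begin{equation}\label{void}
\Prob(N(t-1,t]=0\,|\,\F_0)=\exp\Big(-\nu\int_0^tq-Y(t)\Big),
\end{equation}
where $Y(t)=\int_0^tG_0(x)q(t-x)dx$ is finite a.s.

\begin{proof}[Proof of Theorem \ref{thm2}]
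By Lemma \ref{test} below, \eqref{C} is equivalent to $q\in L^1$.

For a stationary solution, the expectation of \eqref{void} is positive and does not depend on $t$. Since $\nu>0$, this forces $q\in L^1$.

Conversely, let $q\in L^1$. Attach independent clusters to a Poisson process of rate $\nu$ on $\R$. Only finitely many of them meet a given bounded interval, so their union is stationary, simple and locally finite. Adding the compensators of the roots and of the children of all points gives $\lambda_t\,dt\,Q(d\kappa)$. The integral of $\lambda$ from a fixed time up to the $k$th subsequent point has mean at most $k$. So $\lambda$ is locally integrable, and the union is a solution.

Now take any stationary solution. Almost surely $G_0$ is nonincreasing and locally integrable, and it tends to zero by dominated convergence. For $t>x_0>0$,
\[
Y(t)\leq\sup_{s\geq t-x_0}q(s)\int_0^{x_0}G_0+G_0(x_0)\|q\|_{L^1}.
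\]
Hence $Y(t)\to0$ a.s. In the coupling, the solution thus agrees with the process with empty past on a window $(t,t+l]$ of fixed length, with probability tending to one. So any two stationary solutions have the same law. This argument also applies when $\nu=0$.
\end{proof}

The next lemma is used both for the integral test and for Theorem \ref{thm3}.

\begin{lemma}\label{mono}
If $1\leq T\leq t$, then $v(t)\leq7v(T)$.
\end{lemma}

\begin{proof}
Replacing $T$ by a minimizer of $v$ on $[1,T]$, we may assume that $q\geq F(y)$ on $[0,T]$, where $y=v(T)$. For $r\geq0$ let
\[
\beta(r)=\int_0^T\big(q(T-s)-F(y)\big)h(s+r)ds .
\]
Then $b_T(T+r)\leq F(y)H(r)+\beta(r)$ and $\beta(0)=\Psi(y)+F(y)H(T)$.

Put $k(r)=H(T)\min\{1,h(r)/h(T)\}$ if $h(T)>0$. In that case $h(s+r)\leq h(s)\min\{1,h(r)/h(T)\}$ for $s\leq T$. If $h(T)=0$, then $H(T)=0$ and we put $k=0$. In both cases $\beta(r)\leq\Psi(y)+yk(r)$.

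Let $d(r)=(v(T+r)-y)^+$ for $r\geq0$. By \eqref{q}, $q(T+r)\leq F(y)+d(r)$. Therefore
\[
v(T+r)\leq b_T(T+r)+F(y)(1-H(r))+h*d(r)\leq y+yk(r)+h*d(r).
\]
Iteration gives $d\leq y\,U*k$. It suffices to show that $U*k\leq6$ when $h(T)>0$.

Let $p=\int_0^\infty\min\{h,h(T)\}\geq H(T)$ and $l=p/h(T)$. The function $k$ is nonincreasing, $k\leq p$ and $\int k\leq pl$. Also $H(l/2)\geq p-h(T)l/2=p/2$, so intervals of length $l/2$ have $U$-measure at most $2/p$. Consequently
\[
U*k\leq\frac2p\sum_{j\geq0}k(jl/2)\leq\frac2p\Big(p+\frac2l\int k\Big)\leq6 .\qedhere
\]
\end{proof}

\begin{lemma}\label{test}
The function $q$ is integrable if and only if \eqref{C} holds.
\end{lemma}

\begin{proof}
Write $y(t)=\Psi^{-1}(h(t))$ and $x_c(t)=\phi^{-1}(c\,m(t)/t)$. As $m(t)/t$ decreases to zero, $x_c$ is defined for large $t$, and both functions are nonincreasing. For these functions, integrable will mean integrable at infinity.

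\emph{Step 1. If $y$ and one $x_\epsilon$ are integrable, then so is every $x_c$.} We have $H(t)\leq\phi(y(t))\int_t^\infty y$. Also $m(t)\leq m(\delta t)+tH(\delta t)$ for $\delta\leq1$. With $\delta=\min\{1,\epsilon/(2c)\}$ and $t$ large, these give
\[
c\,m(t)/t\leq\tfrac12\phi(x_\epsilon(\delta t))+\tfrac12\phi(y(\delta t)).
\]
Hence $x_c(t)\leq\max\{x_\epsilon(\delta t),y(\delta t)\}$.

\emph{Step 2. Condition \eqref{C} implies $q\in L^1$.} Fix a large $t_0\geq1$. Put $z_0(t)=\max\{x_{12}(t),y(t/2)\}$ for $t\geq t_0$, and $z_0=z_0(t_0)$ on $[0,t_0]$. This function is integrable by Step 1. Define
\[
z(t)=8\int_0^\infty\frac{s\,z_0(s)}{(s+t)^2}ds .
\]
Then $z$ is decreasing and integrable, $z\geq z_0$, and $t^2z(t)$ is increasing. Let $\bar q=\min\{1,Bz\}$ on $[0,\infty)$. By dominated convergence we can choose $B\geq1$ so large that $\|\bar q\|_{L^1}\leq B/2$ and $\bar q=1$ on $[0,t_0]$.

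For $0\leq s\leq t/2$ we have $\bar q(t-s)\leq(1-s/t)^{-2}\bar q(t)\leq(1+6s/t)\bar q(t)$. Moreover $\int_0^tsh(s)ds\leq m(t)$. So at any $t\geq0$ with $\bar q(t)<1$,
\[
h*\bar q(t)\leq\bar q(t)+\frac{6m(t)}t\bar q(t)+\frac B2h(t/2)\leq\bar q(t)+\Psi(\bar q(t)).
\]
Here we used $12m(t)/t\leq\phi(\bar q(t))$ and $Bh(t/2)\leq B\Psi(z(t))\leq\Psi(\bar q(t))$. Since $F$ is increasing and $1$-Lipschitz, $F(h*\bar q)\leq\bar q$ at such $t$. By \eqref{q}, $(q-\bar q)^+\leq h*(q-\bar q)^+$ everywhere. Iteration gives $q\leq\bar q$.

\emph{Step 3. If $q\in L^1$, then $y$ is integrable.} Now let $z(t)=\sup_{s\geq t}v(s)$ for $t\geq1$. This function is continuous, positive and nonincreasing. Concavity gives $q\geq F(1)v$ on $[1,\infty)$. By Lemma \ref{mono}, with $C=7/F(1)$,
\begin{equation}\label{envelope}
q(t)\leq v(t)\leq z(t)\leq Cq(s)\qquad\text{for }t\geq1,\ 0\leq s\leq t .
\end{equation}
So $z$ is integrable. Since $q=1$ on $[0,1)$ and $J_\infty=0$, \eqref{flux} gives
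\begin{equation}\label{tails}
H(t)\leq J(t)\leq\int_t^\infty\Psi(z(s))ds,\qquad t\geq1 .
\end{equation}
The function $1/\phi(z)$ is positive and nondecreasing, so this comparison of tails yields
\[
\int_1^\infty\frac{h}{\phi(z)}\leq\int_1^\infty\frac{\Psi(z)}{\phi(z)}=\int_1^\infty z<\infty .
\]
Where $y>z$ we have $h=y\phi(y)\geq y\phi(z)$. Hence $y\leq z+h/\phi(z)$ is integrable.

\emph{Step 4. If $q\in L^1$, then $x=x_\epsilon$ is integrable for $\epsilon=1/(4C+2)$.} Keep $z$ from Step 3, and choose $t_1\geq2$ with $\int_{t_1}^\infty z\leq1$. By \eqref{tails}, $H\leq\phi(z)$ on $[t_1,\infty)$. On this half-line define
\[
L(t)=J(t)-H(t)\int_0^tq=\int_0^tq(s)\big(H(t-s)-H(t)\big)ds .
\]
From \eqref{flux} and \eqref{envelope},
\[
L'\geq-\Psi(v)-Hq\geq-2z\phi(z),\qquad L(t)\geq C^{-1}z(t)\big(m(t)-tH(t)\big)>0 .
\]
At a point where $x\geq z$ we have $H\leq\phi(z)\leq\epsilon m/t$. At such points, therefore,
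\begin{equation}\label{three}
\frac{m'}m\leq\frac\epsilon t,\qquad L\geq\frac{zm}{2C},\qquad-\frac{L'}L\leq\frac{4C\epsilon}t ,
\end{equation}
the last inequality holding a.e.

Consider a component of the open set $\{t>t_1:x(t)>z(t)\}$. On it, $m^2/(tL)$ is nonincreasing, by \eqref{three} and the choice of $\epsilon$. The function $xt/m=\epsilon x/\phi(x)$ is nonincreasing in $t$, because $\phi$ is concave. So their product $xm/L$ is nonincreasing on the component. The left endpoint is either $t_1$ or a point where $x=z$, and in the second case $xm/L\leq2C$ there. It follows that $x\leq z+C'L/m$ on $[t_1,\infty)$ for some constant $C'$.

Splitting the integral that defines $L$ at $t/2$ gives
\[
L(t)\leq z(t/2)m(t)+h(t/2)\int_0^{t}sq(s)ds .
\]
Since $m(t)\geq t^2h(t/2)/8$, we obtain
\[
\frac{L(t)}{m(t)}\leq z(t/2)+\frac8{t^2}\int_0^tsq(s)ds .
\]
The right side is integrable by Fubini's theorem, so $x$ is integrable. Steps 1, 3 and 4 give \eqref{C}.
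\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $N$ be a stationary solution with $\nu=0$. We show that it is a mixture of stationary solutions of finite intensity. Theorem \ref{thm1} then gives both assertions. If $q\in L^1$, then $N$ is empty by the uniqueness argument for Theorem \ref{thm2}. Two cases remain.

\emph{Case 1: $J_\infty>0$.} By the ergodic theorem, $\rho=\lim_{r\to\infty}M(-r,0]/r$ exists in $[0,\infty]$. It is shift invariant and $\F_{-\infty}$-measurable. We have
\[
Y(t)=\sum_{\tau_i\leq0}\kappa_ib_t(t-\tau_i),
\]
where $b_t$ is nonincreasing, is bounded by $v(t)$, and has integral $J(t)$. If $M(-r,0]\geq Br$ for all $r\geq r_0$, it follows that $Y(t)\geq B(J_\infty-r_0v(t))$. Thus $Y(t)\to\infty$ on $\{\rho=\infty\}$.

By \eqref{void} and stationarity, $\E[e^{-Y(t)};\rho=\infty]$ does not depend on $t$, so it is zero. As $Y(1)<\infty$, we get $\rho<\infty$ a.s. Conditioning on the events $\{j\leq\rho<j+1\}$ gives stationary solutions of finite intensity.

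\emph{Case 2: $J_\infty=0$ and $q\notin L^1$.} We suppose that $N$ is not a.s.\ empty and derive a contradiction. Step 1 extracts an inequality from the convergence of the forecasts. Step 2 rewrites it for a random walk, and Step 3 shows that the walk violates it.

\emph{Step 1.} For $T\geq1$, $(*)$ gives
\[
Z_T:=\Prob(N(-1,0]=0\,|\,\F_{-T})=\exp\Big(-\sum_{\tau_i\leq-T}\kappa_ib_T(-\tau_i)\Big).
\]
This backward martingale converges to $Z_\infty=\E[Z_1\,|\,\F_{-\infty}]$. The limit is positive a.s.\ and is not a.s.\ equal to $1$.

Fix $T$. For $j=1,2$ and $s\geq T$ let
\[
q_j(s)=1-\E\exp\Big(-j\sum_{(\tau,\kappa)\in\Cl_{-s},\ \tau\leq-T}\kappa\,b_T(-\tau)\Big).
\]
Conditioning on the mark of the root gives
\begin{equation}\label{qj}
q_j(s)=F\Big(jb_T(s)+\int_T^sh(s-x)q_j(x)dx\Big).
\end{equation}
This equation has only one bounded solution, so $q_1=q$ on $[T,\infty)$. Also $q\leq q_2\leq2q$ there. Put $\Delta=2q-q_2$ on $[T,\infty)$, and $\Delta=0$ before $T$.

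For $t>T$, apply $(*)$ at time $-t$:
\[
\E[Z_T^j\,|\,\F_{-t}]=\exp\Big(-j\sum_{\tau_i\leq-t}\kappa_ib_T(-\tau_i)-\int_T^tG_{-t}(-s)q_j(s)ds\Big).
\]
For $j=1$ the left side is $Z_t$. Therefore
\begin{equation}\label{square}
\E[Z_T^2\,|\,\F_{-t}]=Z_t^2\exp\Big(\int_0^tG_{-t}(-s)\Delta(s)ds\Big).
\end{equation}

We claim that for each $\eta\in(0,1)$ and all sufficiently large $T$,
\begin{equation}\label{small}
\int_0^t\Delta\leq\eta\int_0^tq\qquad\text{for all }t\geq0 .
\end{equation}
We argue as in F.~Riesz's rising sun lemma. If \eqref{small} fails at $t'$, let $t$ maximize $\int_0^t(\Delta-\eta q)$ over $[0,t']$. Then $t>T$, and $\int_s^t(\Delta-\eta q)\geq0$ for all $s\in[0,t]$. The function $s\mapsto G_{-t}(-s)$ is nonnegative and nondecreasing, so
\[
\int_0^tG_{-t}(-s)\Delta(s)ds\geq\eta\int_0^tG_{-t}(-s)q(s)ds=-\eta\log Z_t .
\]
By \eqref{square}, $\E[Z_T^2]\geq\E[Z_t^{2-\eta}]$. If this happened for arbitrarily large $T$, we would get $\E[Z_\infty^2]\geq\E[Z_\infty^{2-\eta}]$. That is impossible, since $0<Z_\infty<1$ with positive probability. The claim follows.

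\emph{Step 2.} Put $V=-\log(1-\phi(v))$. By \eqref{R} there is $c>0$, independent of $\eta$, such that for $T$ large
\[
\Psi'(v)\geq(1+c)\phi(v),\qquad \phi(v)\leq V\leq2\phi(v)\leq1\qquad\text{on }[T,\infty).
\]
Fix such a $T$ for which \eqref{small} also holds. Lemma \ref{mono} and the concavity of $\phi$ give
\begin{equation}\label{V}
V(s')\leq14V(s)\qquad\text{for }T\leq s\leq s'.
\end{equation}

Under $\mathbf P_s$, let $(S_k)$ be a random walk with $S_0=s$ and step density $h$. Put $A_k=\sum_{j=0}^kV(S_j)$. For $a>0$ and a bounded function $\chi(A)\geq0$, define
\[
\ell_a(s,\chi)=\sum_{k\geq0}\mathbf E_s\big[e^{-aS_k-A_k}\chi(A_k)\big],\qquad
W_a(\chi)=\int_T^\infty b_T(s)\ell_a(s,\chi)ds .
\]
On $[T,\infty)$ we have
\begin{equation}\label{linear}
q(s)=e^{-V(s)}\Big(b_T(s)+\int_T^sh(s-x)q(x)dx\Big).
\end{equation}
Iteration gives
\begin{equation}\label{W}
W_a(1)=\int_T^\infty e^{-as}q(s)ds .
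\end{equation}
By \eqref{qj} and the concavity of $F$, the function $d=q_2-q=q-\Delta$ satisfies
\[
d(s)\leq F'(v(s))\Big(b_T(s)+\int_T^sh(s-x)d(x)dx\Big).
\]
Bernoulli's inequality gives $F'(v)\leq1-(1+c)\phi(v)\leq e^{-(1+c)V}$. Iterating again, $\int_T^\infty e^{-as}d(s)ds\leq W_a(e^{-cA})$. Subtracting this from \eqref{W} and using \eqref{small}, we get
\begin{equation}\label{upper}
(1-e^{-c})W_a(1_{A>1})\leq\int_0^\infty e^{-as}\Delta(s)ds
\leq\eta\int_0^\infty e^{-as}q(s)ds\leq2\eta W_a(1).
\end{equation}
The last inequality holds for small $a$, because $q\notin L^1$.

\emph{Step 3.} Choose $T'>T$ with $\int_0^{T'}q\geq2\int_0^Tq$. For $s>T'$ the function $x\mapsto h(s-x)$ is nondecreasing on $[0,T']$, so $b_T(s)\leq b_{T'}(s)/2$. By \eqref{W} at $T'$, the starting points $s>T'$ contribute at most half of $W_a(1)$. Hence
\begin{equation}\label{half}
\int_T^{T'}b_T(s)\ell_a(s,1)ds\geq\tfrac12W_a(1).
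\end{equation}

Next, iterating \eqref{linear} and telescoping, with $A_{-1}=0$,
\begin{align*}
\int_T^\infty\Psi(v)&=\int_T^\infty b_T(s)\sum_{k\geq0}\mathbf E_s\big[e^{-A_{k-1}}\phi(v(S_k))\big]ds\\
&=\int_T^\infty b_T(s)\,\mathbf E_s[1-e^{-A_\infty}]\,ds .
\end{align*}
Since $J_\infty=0$, the left side equals $\int_T^\infty b_T$. Thus $\mathbf P_s(A_\infty=\infty)=1$ for some $s\geq T$. By the Markov property and $S_k\to\infty$, the same holds for some $s_1\geq T'$.

Let $\sigma=\min\{k:A_k>1\}$, so that $A_\sigma\leq2$. Run the walks from $s\in[T,T']$ and from $s_1$ with the same steps. By \eqref{V}, $\sigma$ for the first walk is at most the first time that $A_k>14$ for the second. Therefore, for small $a$,
\[
\mathbf E_s\big[e^{-a(S_\sigma-s)}\big]\geq\tfrac12\qquad\text{for all }s\in[T,T'].
\]
The walk $S'_k=s+S_{\sigma+k}-S_\sigma$ has law $\mathbf P_s$ and is independent of the path up to $\sigma$. Let $A'_k$ be its sums of $V$. By \eqref{V}, $1<A_{\sigma+k}\leq2+14A'_k$. Keeping only the terms with $A_k'\leq1$, we find
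\[
\ell_a(s,1_{A>1})\geq\tfrac12e^{-16}\sum_{k\geq0}\mathbf E_s\big[e^{-aS_k};A_k\leq1\big]\geq\tfrac12e^{-16}\ell_a(s,1_{A\leq1}).
\]
Together with \eqref{half}, this gives
\[
W_a(1_{A>1})\geq\frac{W_a(1)}{2+4e^{16}}
\]
for small $a$. Since $0<W_a(1)<\infty$, this contradicts \eqref{upper} when $\eta$ is small enough. So $N$ is empty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\phi(x)\asymp x^{\gamma-1}$, there is $B>1$ with $\phi(Bx)\geq2\phi(x)$ for small $x$. Concavity gives $x\phi'(x)\geq\phi(x)/B$, which implies \eqref{R}.

Condition \eqref{K} now says that $u\in L^\gamma$. Summing the identities $t\,h^{*k}=k\,(th)*h^{*(k-1)}$ gives $t\,U(dt)=((th)*U*U)(t)\,dt$. As $th(t)\leq CH(t)$ and $H*U=1$, the density of $U$ at $t>0$ is at most
\[
CU[0,t]/t\leq C/(tH(t)).
\]
Thus $u(t)=O(t^{\theta-1})$, and \eqref{K} holds if $\theta<1-1/\gamma$. Conversely, if $u\in L^\gamma$, H\"older's inequality gives $U[0,t]=o(t^{1-1/\gamma})$. Integrating $H*U=1$ gives $U[0,t]\geq t/m(t)$. These two bounds force $\theta<1-1/\gamma$.

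The integrands in \eqref{C} are of order $t^{-\min\{\theta,1\}/(\gamma-1)}$ and $t^{-(1+\theta)/\gamma}$, with an extra positive power of $\log t$ in the first when $\theta=1$. So \eqref{C} holds exactly when $\gamma<2$ and $\theta>\gamma-1$. Since $1-1/\gamma<\gamma-1$, the three cases follow from Theorems \ref{thm1}--\ref{thm3}.
\end{proof}

\end{document}
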